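\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\sref#1{\S\ref{#1}}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\cyref#1{Corollary~\ref{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\P}{\mathcal{P}}
\def\FF{\mathbb{F}}
\def\fix{\textnormal{fix}}
\def\id{\textnormal{id}}
\def\im{\operatorname{im}}

\title{Commuting Pairs in Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Moufang loop is a quasigroup with an identity element that satisfies the law $(xy)(zx)=(x(yz))x$. In a finite non-abelian group at most $5/8$ of the ordered pairs of elements commute, whereas quasigroups obey no bound of this kind. We settle the corresponding question for Moufang loops. In a finite non-commutative Moufang loop at most $23/32$ of the pairs commute, as conjectured by Ahmadidelir. Moreover, the proportions greater than $5/8$ that occur are exactly the numbers $5/8+3/(8\cdot4^k)$ for integers $k\geq0$. We describe the loops that attain each of these values and find their possible orders. We also determine which varieties of loops of Bol--Moufang type have an analogue of the $5/8$ bound.
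\end{abstract}

\section{Introduction}

A \emph{loop} is a quasigroup with an identity element. It is a \emph{Moufang loop} if it satisfies $(xy)(zx)=(x(yz))x$. Every group is a Moufang loop, and so is the set of invertible elements of an octonion algebra. All quasigroups in this paper are finite. For a quasigroup $M$, let
\[
\P(M)=\frac{|\{(x,y)\in M^2: xy=yx\}|}{|M|^2}.
\]

Gustafson~\cite{Gus} showed that $\P(M)\leq5/8$ if $M$ is a non-abelian group. Much more is now known about groups. Rusin~\cite{Rus} studied the values of $\P(M)$ above $11/32$, and Eberhard~\cite{Ebe} proved that the set of all values is well ordered by $>$. For quasigroups, on the other hand, every rational number in $(0,1]$ occurs. This is due to Lycan (see~\cite{AW}). Allsop and Wanless~\cite{AW} refined it by finding the values that occur at each order, and asked what happens in varieties with more structure, naming Moufang loops in particular.

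Ahmadidelir~\cite{Ahm} proved that $\P(M)\leq23/32$ for non-commutative Chein loops, which are Moufang loops obtained by doubling a group. He conjectured that the same bound holds for all non-commutative Moufang loops. Any two elements of a Moufang loop generate a group, but Chapman and Levin~\cite{CL} have shown that this property alone does not keep $\P(M)$ away from $1$. The related problem for associative triples was studied by Levin~\cite{Lev}, for Moufang loops whose commutators lie in the nucleus. Our first theorem proves Ahmadidelir's conjecture.

\begin{thm}\label{t:gap}
If $M$ is a non-commutative Moufang loop then $\P(M)\leq23/32$.
\end{thm}

Our second theorem characterises all Moufang loops that break Gustafson's bound. For a positive integer $k$, let $Q_k$ be the quadratic form $v_1v_2+v_3v_4+\cdots+v_{2k-1}v_{2k}$ on $\FF_2^{2k}$, and let
\[
p_k=\frac58+\frac{3}{8\cdot4^k}.
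\]

\begin{thm}\label{t:structure}
Let $M$ be a non-commutative Moufang loop. Then $\P(M)>5/8$ if and only if there exist a commutative subloop $A$ of index $2$, an element $x\in M\setminus A$, a surjective homomorphism $\pi:A\to\FF_2^{2k}$ for some $k\geq1$, and an element $t\in\ker\pi$ of order $2$, such that
\[
xax^{-1}=a\,t^{Q_k(\pi(a))}\quad\text{for all }a\in A.
\]
In that case $\P(M)=p_k$.
\end{thm}

\begin{cor}\label{c:spectrum}
Let $n$ be a positive integer and let $5/8<p<1$. There is a Moufang loop $M$ of order $n$ with $\P(M)=p$ if and only if $p=p_k$ for some $k\geq1$ such that $4^{k+1}$ divides $n$.
\end{cor}

Thus the values of $\P$ on Moufang loops begin
\[
1,\ \frac{23}{32},\ \frac{83}{128},\ \frac{323}{512},\ \ldots
\]
In particular, \tref{t:gap} is sharp, and Gustafson's constant $5/8$ is the largest limit point of the set of values. Also, the $5/8$ bound holds for every non-commutative Moufang loop whose order is not divisible by $16$.

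An identity is of \emph{Bol--Moufang type} if its two sides are bracketings of the same word of length four in three distinct variables. Phillips and Vojt\v{e}chovsk\'y~\cite{PV} showed that the non-trivial identities of this type define exactly fourteen varieties of loops. Three of them consist of Moufang loops, namely groups, extra loops and Moufang loops. Our last theorem shows that \tref{t:gap} has no analogue in any of the others.

\begin{thm}\label{t:varieties}
In each of the other eleven varieties of loops of Bol--Moufang type, the values of $\P$ are dense in $[0,1]$.
\end{thm}

Gustafson's proof depends on centralisers being subgroups. In a Moufang loop a proper centraliser need not be a subloop, and it can contain three quarters of the elements. Our substitute is an inequality that needs only one element: if some element commutes with a proportion $f$ of $M$, then
\[
\P(M)\leq1-\tfrac32f(1-f).
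\]
To analyse a large centraliser we study the maximal subloops inside it. This idea is modelled on the work of Liebeck and MacHale~\cite{LM} on group automorphisms that invert most elements.

We recall the facts that we need about Moufang loops in \sref{s:back}. In \sref{s:prelim} we study centralisers and prove the inequality above. The results stated in this introduction are then proved in \sref{s:main}.

\section{Background}\label{s:back}

Let $M$ be a Moufang loop. \emph{Moufang's theorem} says that if $(xy)z=x(yz)$ then $x$, $y$ and $z$ generate a group. In this situation we say that $x,y,z$ \emph{associate}; the order in which they are listed is irrelevant. In particular, any two elements generate a group, so we may omit brackets from expressions in two variables. The following identities hold in $M$:
\begin{equation}\label{e:moufang}
(xy)(zx)=x(yz)x,\qquad z(xyx)=((zx)y)x.
\end{equation}

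The \emph{centraliser} of $x\in M$ is the set $C(x)=\{y\in M:xy=yx\}$. The \emph{commutant} $C(M)$ is the intersection of all centralisers. The \emph{nucleus} is the set of elements that associate with every pair of elements. Define permutations of $M$ by
\[
L_x(y)=xy,\qquad R_x(y)=yx,\qquad U_x(y)=xyx,\qquad T_x(y)=xyx^{-1}.
\]
We compose permutations from right to left, and write $\fix(\alpha)$ for the set of points fixed by $\alpha$. For the facts above and the next theorem, see~\cite[Chapters VII and VIII]{Bru}.

\begin{thm}\label{t:bruck}
Let $M$ be a Moufang loop and let $x,y,z\in M$.
\begin{enumerate}[(i)]
\item $T_x(yz)\,x^3=T_x(y)\big(T_x(z)\,x^3\big)$.
\item $T_x(yzy)=T_x(y)T_x(z)T_x(y)$.
\item The commutant is a subloop, and the nucleus is an associative normal subloop.
\item If $M$ is commutative then it is the direct product of an abelian $2$-group and a loop in which every element has odd order.
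\end{enumerate}
\end{thm}

By part $(i)$, the cube of any element of $C(M)$ lies in the nucleus.

The \emph{index} of a subloop $B$ of $M$ is $|M|/|B|$. In any loop, a proper subloop has index at least $2$, and a subloop of index $2$ is the kernel of a homomorphism onto the group of order $2$. Lagrange's theorem holds for Moufang loops~\cite{GH,GZ}, meaning that every index is an integer. We do not need this last fact for \tref{t:gap}.

An \emph{autotopism} of $M$ is a triple $(\alpha,\beta,\gamma)$ of permutations such that $\alpha(y)\beta(z)=\gamma(yz)$ for all $y,z\in M$. The autotopisms form a group. If $\alpha(1)=\beta(1)=1$ then $\alpha=\beta=\gamma$, and this permutation is an automorphism. For $a,c\in M$ define
\[
\theta_{a,c}=L_a^{-1}R_c^{-1}L_aR_c.
\]
Note that $\theta_{a,c}$ fixes $z$ if and only if $a,z,c$ associate. The next lemma is standard, but we include its short proof.

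\begin{lem}\label{l:transfer}
Suppose that $a,c\in M$ commute. Then $\theta=\theta_{a,c}$ is an automorphism, and
\begin{equation}\label{e:conj}
R_c^{-1}L_aR_c=L_a\theta,\qquad R_c^{-1}U_aR_c=U_a\theta^{-1}.
\end{equation}
Also, for every $z\in M$ and every integer $j$, the elements $a^j,c,z$ associate if and only if $a,c^j,z$ associate.
\end{lem}

\begin{proof}
By \eqref{e:moufang}, both $(L_a,R_a,U_a)$ and $(R_c,U_c^{-1},R_c^{-1})$ are autotopisms. Their commutator has first component $\theta$ and third component $U_a^{-1}R_cU_aR_c^{-1}$. All three components fix $1$, because $a$ and $c$ generate an abelian group. Hence they are equal, and $\theta$ is an automorphism. An automorphism that fixes $y$ commutes with $L_y$ and $R_y$. Since $\theta$ fixes $a$ and $c$, we obtain \eqref{e:conj}, and also $\theta_{a^j,c}=\theta^j=\theta_{a,c^j}$. The last claim follows by comparing fixed points.
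\end{proof}

\section{Preliminary results}\label{s:prelim}

In this section $M$ is a Moufang loop of order $n$. Let $\nu(M)=1-\P(M)$. For $y\in M$ define $f(y)=|C(y)|/n$ and $e(y)=2f(y)-1$, so that the average of $e(y)$ over $M$ is $2\P(M)-1$.

Whenever an element $x\in M$ has been chosen, we use the notation
\[
F=C(x),\qquad T=T_x,\qquad c=x^3,\qquad f=f(x),\qquad e=e(x).
\]
For $a\in F$ we put $\theta_a=\theta_{a,c}$ and $S_a=\fix(\theta_a)$. By \lref{l:transfer}, $\theta_a$ is an automorphism. So $S_a$ is a subloop, and it contains $a$ and $x$. These subloops measure how far $F$ is from being closed under multiplication.

\begin{lem}\label{l:three}
Let $a\in F$ and $z\in M$. Then
\begin{equation}\label{e:Taz}
T(az)=a\,\theta_a(T(z)).
\end{equation}
Hence $az\in F$ if and only if $\theta_a(T(z))=z$. In particular, any two of the conditions $z\in F$, $az\in F$ and $z\in S_a$ imply the third.
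\end{lem}

\begin{proof}
\tref{t:bruck}$(i)$ gives $T(az)=R_c^{-1}L_aR_c(T(z))$, which is \eqref{e:Taz}. The rest follows because $F=\fix(T)$.
\end{proof}

\begin{lem}\label{l:hom}
If $B$ is a subloop contained in $F$, then $\theta_{ab}=\theta_a\theta_b$ for all $a,b\in B$.
\end{lem}

\begin{proof}
By \lref{l:three}, both $\theta_a$ and $\theta_b$ fix $a$ and $b$. They also fix $c$. So they commute with the left and right translations by these three elements, and hence with each other. The first identity in \eqref{e:moufang} gives $L_{ab}=U_aL_bU_a^{-1}L_a$. Conjugating by $R_c$ and using \eqref{e:conj}, we find that $L_{ab}\theta_{ab}=L_{ab}\theta_a^{-1}\theta_b\theta_a\theta_a=L_{ab}\theta_a\theta_b$.
\end{proof}

A \emph{block} is a subloop that is maximal subject to being contained in $F$. Every element of $F$ lies in a block. Let $K=\{a\in F:\theta_a=\id\}$.

\begin{lem}\label{l:block}
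Let $B$ be a block. Put $h=n/|B|$, $r=|B|/|K|$ and $\Theta=\{\theta_a:a\in B\}$.
\begin{enumerate}[(i)]
\item $K$ is a subloop of $B$ containing $x$ and $C(M)$, and $\Theta$ is a group of order $r$. If $F$ is not a subloop then $r\geq2$.
\item $e\leq1/h$. If $e>0$ then $B$ is the set of common fixed points of $\Theta$.
\item Let $i_\theta$ be the index of $\fix(\theta)$ in $M$. Then
\[
re\leq1-\sum_{\theta\in\Theta\setminus\{\id\}}\Big(1-\frac2{i_\theta}\Big)\leq1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Say that $a,b\in F$ are \emph{linked} if $a,b,c$ associate. By \lref{l:three}, this happens exactly when $ab\in F$. So the elements of $B$ are pairwise linked. Let $X$ be a maximal pairwise linked subset of $F$ containing $B$, and let $a,b\in X$. Then $ab\in F$, and $ab$ lies in the subloop $S_d$ for every $d\in X$. Hence $ab\in X$. So $X$ is a subloop, which means that $X=B$. Therefore, if $S$ is the subloop of common fixed points of $\Theta$, then
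\begin{equation}\label{e:FS}
F\cap S=B.
\end{equation}

Elements of $K$ are linked to every element of $F$, so $K\subseteq B$. By \lref{l:hom}, $K$ is the kernel of the homomorphism $a\mapsto\theta_a$ from $B$ onto $\Theta$. Clearly $x\in K$. If $a\in C(M)$ then $a^3$ lies in the nucleus, so $a\in K$ by \lref{l:transfer}. If $r=1$ then $S=M$, so $F=B$ by \eqref{e:FS}. This proves $(i)$.

For $z\in M$, let $w(z)$ be the proportion of $a\in B$ for which $az\in F$. Then $\sum_zw(z)=|F|$. By \lref{l:three}, $w(z)$ is the proportion of $\theta\in\Theta$ that map $T(z)$ to $z$. So $w(z)$ is either $0$ or the reciprocal of the length of the $\Theta$-orbit of $z$. In particular, $w(z)\leq1/2$ for $z\notin S$, while \eqref{e:FS} shows that $w(z)=0$ for $z\in S\setminus B$. Thus $|F|\leq|B|+(n-|S|)/2$, that is, $en\leq2|B|-|S|$. This proves $(ii)$, since either $S=B$ or $|S|\geq2|B|$.

It also follows that $|F|$ is at most the number of orbits of $\Theta$. By the orbit counting lemma, $f\leq r^{-1}\sum_{\theta\in\Theta}1/i_\theta$, which rearranges to $(iii)$.
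\end{proof}

\begin{cor}\label{c:34}
If $x\notin C(M)$ then $f(x)\leq3/4$.
\end{cor}

\begin{proof}
If $F$ is a subloop then $f\leq1/2$. Otherwise $e\leq1/r\leq1/2$ by \lref{l:block}.
\end{proof}

We now use $x$ to find non-commuting pairs throughout $M$. The \emph{type} of a pair $(u,v)\in M^2$ is the binary triple which records whether each of $u$, $v$ and $uv$ lies in $F$, with $1$ meaning that it does. The types $000$ and $111$ are \emph{pure}, and the other six are \emph{mixed}.

\begin{lem}\label{l:mixed}
For each mixed type, at most half of the pairs of that type commute.
\end{lem}

\begin{proof}
The permutation $(u,v)\mapsto(v,(uv)^{-1})$ of $M^2$ preserves commuting pairs and shifts types cyclically. So it suffices to treat the mixed types with $u\in F$. By \lref{l:three}, the pairs of these types make up the two disjoint sets
\[
E_1=\{(u,v):u\in F,\ v\notin S_u\},\qquad E_2=\{(u,v):u\in F,\ v\in S_u\setminus F\},
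\]
and every pair in $E_2$ has type $100$. For each set we give a permutation of it that preserves types and sends commuting pairs to non-commuting pairs.

On $E_1$ we use $(u,v)\mapsto(u,xv)$. This preserves $E_1$ because $x\in S_u$. We have $T(xv)=xT(v)$ and $\theta_u(T(xv))=x\,\theta_u(T(v))$, so it preserves types by \lref{l:three}. Suppose that $u$ commutes with both $v$ and $xv$. Then $x,v,xv\in C(u)$, so \lref{l:three}, applied to the centraliser of $u$, shows that $x,v,u^3$ associate. Since $x$ and $u$ commute, \lref{l:transfer} shows that $x^3,v,u$ associate. This contradicts $v\notin S_u$.

On $E_2$ we use $(u,v)\mapsto(ux,v)$. This preserves $E_2$, because \lref{l:hom}, applied to the group generated by $u$ and $x$, gives $\theta_{ux}=\theta_u$. Suppose that $v$ commutes with both $u$ and $ux$. We know that $u,x^3,v$ associate. Applying \lref{l:transfer} to the commuting elements $u$ and $x$, we see that $u^3,x,v$ associate. Applying it to the commuting elements $u$ and $v$, we see that $u,x,v^3$ associate. Now \lref{l:three}, applied to the centraliser of $v$, gives $x\in C(v)$. This contradicts $v\notin F$.
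\end{proof}

\begin{cor}\label{c:key}
The proportion of pairs in $M^2$ that have a mixed type is $3f(1-f)$. If $\mu$ is the proportion of pairs in $M^2$ that have a pure type and do not commute, then
\begin{equation}\label{e:key}
\nu(M)\geq\tfrac32f(1-f)+\mu.
\end{equation}
If $\lambda$ is the proportion of pairs in $M^2$ that have type $000$, then
\begin{equation}\label{e:outside}
2\P(M)-1\leq\lambda+\frac1n\sum_{u\in F}e(u).
\end{equation}
\end{cor}

\begin{proof}
Choose $(u,v)\in M^2$ uniformly at random. Any two of $u$, $v$ and $uv$ are independent and uniform, so any two entries of the type differ with probability $2f(1-f)$. Of the three pairs of entries, two differ in a mixed type and none differ in a pure type. This gives the first claim, and \eqref{e:key} follows from \lref{l:mixed}.

Among the pairs $(u,v)$ with $u\notin F$, the number that commute minus the number that do not is $n\sum_{u\notin F}e(u)$. By \lref{l:mixed} this is at most $\lambda n^2$, which gives \eqref{e:outside}.
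\end{proof}

The last two lemmas of this section count commuting pairs in two special situations.

\begin{lem}\label{l:nuclear}
Let $D$ be a Moufang loop and let $h\in\{3,4\}$. Suppose that the nucleus of $D$ contains an element $d$ such that $d^2\in C(D)$ and $d$ commutes with exactly $|D|/h$ elements of $D$. Then $\nu(D)\geq3/(2h)$.
\end{lem}

\begin{proof}
Let $N$ be the nucleus of $D$. By Moufang's theorem, $v\mapsto T_v|_N$ is a homomorphism from $D$ onto a group $G$ of automorphisms of $N$. Let $\ell(y)$ be the length of the $G$-orbit of $y\in N$, so that $y$ commutes with $|D|/\ell(y)$ elements of $D$. If $v$ commutes with $z\in D$, and $y\in N$, then $v$ commutes with $yz$ if and only if it commutes with $y$. So each coset of $N$ contains at most $|C(v)\cap N|$ elements of $C(v)$. Averaging over $v$ gives
\[
\P(D)\leq\frac1{|N|}\sum_{y\in N}\frac1{\ell(y)}.
\]
Let $Z$ be the subgroup of $N$ fixed pointwise by $G$, and let $j=|N|/|Z|$. The function $\ell$ is constant on cosets of $Z$, it is at least $2$ outside $Z$, and $\ell(d)=h$. If $h=4$ then $j\geq2$ and $\P(D)\leq(1+1/4+(j-2)/2)/j\leq5/8$.

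Now let $h=3$. Suppose that the orbit of $d$ contains $zd$, where $1\neq z\in Z$. Then $z^2=1$ because $d^2\in Z$. The orbit is closed under multiplication by $z$, so it has even length, which is false. Hence the three elements of the orbit lie in different cosets of $Z$, and $\P(D)\leq(1+3\cdot\frac13+(j-4)/2)/j=1/2$.
\end{proof}

\begin{lem}\label{l:index2}
Suppose that $A$ is a commutative subloop of $M$ of index $2$. Let $p$ be the proportion of pairs in $A\times(M\setminus A)$ that commute.
\begin{enumerate}[(i)]
\item $\P(M)=(1+3p)/4$.
\item Let $x\in M\setminus A$ and define $q:A\to A$ by $T(z)=zq(z)$. Suppose that $T^2(z)=z$ and $q(z)^2=1$ for all $z\in A$. Then $p$ is the proportion of pairs $(y,z)\in A^2$ for which $q(yz)=q(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Two elements $u,v\in M\setminus A$ commute if and only if $u$ commutes with $u^{-1}v\in A$. This gives $(i)$.

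For $(ii)$, let $y,z\in A$. Note that $c\notin A$, and that $T_c=T^3$ agrees with $T$ and $T^{-1}$ on $A$. So $cT(z)=zc$. \tref{t:bruck}$(i)$ gives
\[
T(y)(zc)=T\big(yT(z)\big)\,c.
\]
Applying \tref{t:bruck}$(i)$ to $x^{-1},y^{-1},z^{-1}$ and inverting both sides gives $(cT(z))T(y)=cT(zy)$, that is,
\[
(zc)T(y)=(zy)c.
\]
Hence $T(y)$ commutes with $zc$ if and only if $yT(z)=T(yz)$. By \tref{t:bruck}$(iv)$, the values of $q$ lie in the nucleus of $A$. So this condition says that $q(z)=q(yz)$.
\end{proof}

\section{Main results}\label{s:main}

We now prove the results stated in the introduction, keeping the notation of \sref{s:prelim}.

\subsection{Proof of \tref{t:gap}}

\begin{proof}[Proof of \tref{t:gap}]
Suppose first that some $x\notin C(M)$ has $f\geq1/4$. Then $1/4\leq f\leq3/4$ by \cyref{c:34}, so \eqref{e:key} gives $\nu(M)\geq\frac32\cdot\frac3{16}=\frac9{32}$. Otherwise every element outside $C(M)$ commutes with fewer than $n/4$ elements. Since $C(M)\neq M$ and $C(M)$ lies in every centraliser, we then have $|C(M)|<n/4$ and $\P(M)<1/2$.
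\end{proof}

\subsection{Proof of \tref{t:structure}}

The proof has two stages. We first show that a Moufang loop with $\P(M)>5/8$ has a commutative subloop of index at most $2$. We then find the quadratic form on that subloop.

\subsubsection{Finding a commutative subloop}

\begin{lem}\label{l:twoblocks}
Let $M$ be a Moufang loop with $5/8<\P(M)<1$. Then some centraliser in $M$ is the union of two distinct subloops of index $2$.
\end{lem}

\begin{proof}
Choose $x\notin C(M)$ with $e=e(x)$ as large as possible. Let $m=n/|K|$ and $\gamma=|C(M)|/n$. Since $C(M)$ is a proper subloop of $K$, we have $\gamma\leq1/(2m)\leq f/2$. By the choice of $x$,
\begin{equation}\label{e:crude}
1/4<2\P(M)-1\leq\gamma+(1-\gamma)e,
\end{equation}
and \eqref{e:outside} gives
\begin{equation}\label{e:fine}
1/4<\lambda+\gamma+(f-\gamma)e.
\end{equation}

If $e\leq0$ then $\gamma\leq1/4$, contrary to \eqref{e:crude}. So $e>0$ and $F$ is not a subloop. For each block, the numbers $h$ and $r$ of \lref{l:block} are integers that are at least $2$, with $hr=m$ and $e\leq\min\{1/h,1/r\}$. If one of them is at least $5$, then $e\leq1/5$ and $\gamma\leq1/20$, again contrary to \eqref{e:crude}. Hence $h,r\in\{2,3,4\}$ for every block.

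If $m=4$ then every block has index $2$. There are at least two blocks, and any two of them cover $3n/4$ elements. By \cyref{c:34} their union is $F$, as required. It remains to rule out three cases.

\medskip\noindent
\emph{Case 1: $m\in\{6,8\}$ and some block $B$ has index $2$.}
Choose $b\in F\setminus B$ and let $a\in B$. Since $b^2\in B$, the elements $a,b^2,c$ associate. Both $a$ and $b$ commute with $c$, so two applications of \lref{l:transfer} show that $a^2,b,c$ associate. Thus $S_{a^2}$ contains $B$ and $b$, so $\theta_a^2=\theta_{a^2}=\id$. It follows that $r\neq3$. Hence $r=4$, which gives $e\leq1/4$, $f\leq5/8$ and $\gamma\leq1/16$. The product of two elements outside $B$ lies in $B$, so $\lambda=0$. The right hand side of \eqref{e:fine} is therefore at most $13/64$, a contradiction.

\medskip\noindent
\emph{Case 2: $m\in\{6,8\}$ and no block has index $2$.}
Now every block has $r=2$ and $h=m/2\in\{3,4\}$. Distinct blocks meet in $K$, so $|F|$ is a multiple of $|K|=n/(2h)$. Since $0<e\leq1/h$, we must have $e=1/h$ and $|F\setminus K|=n/2$. Let $D=K\cup(M\setminus F)$, which is the complement of $F\setminus K$.

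Let $a\in F\setminus K$ and let $B$ be the block containing $a$. Then $\Theta=\{\id,\theta_a\}$, so $S_a=B$ by \lref{l:block}$(ii)$. The map $L_a$ sends $B\setminus K$ into $K$, and by \lref{l:three} it sends $F\setminus B$ into $M\setminus F$. Since $|D|=n/2$, it follows that $L_a$ interchanges $D$ and $M\setminus D$. This holds for every $a\notin D$, and $D$ is closed under inverses, so the same is true of $R_a$. Thus left multiplication by an element of $D$ preserves $M\setminus D$, and hence preserves $D$. So $D$ is a subloop of index $2$, and it contains $x$.

If $z\in D$ then $az\in F$, so $T(z)=\theta_a(z)$ by \lref{l:three}. Therefore $T$ restricts to an automorphism of $D$ whose square is the identity. By \tref{t:bruck}$(i)$, $c$ lies in the nucleus of $D$. Also, $T_c=T^3$ agrees with $T$ on $D$. So $c^2\in C(D)$, and $C(c)\cap D=F\cap D=K$ has $|D|/h$ elements. \lref{l:nuclear} gives $\nu(D)\geq3e/2$.

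We now count the mixed pairs outside $D^2$. By \cyref{c:key}, applied to $M$ and to $D$, they form a proportion
\[
\tfrac34(1-e^2)-\tfrac34e(1-e)=\tfrac34(1-e)
\]
of $M^2$. They are exactly the pairs of types $110$, $101$ and $011$. Indeed, if $(u,v)\notin D^2$ then two of $u,v,uv$ lie in $F\setminus K$, whereas these types cannot occur in $D^2$ because $F\cap D$ is a subloop. So \lref{l:mixed} gives
\[
\nu(M)\geq\tfrac38(1-e)+\tfrac14\nu(D)\geq\tfrac38,
\]
a contradiction.

\medskip\noindent
\emph{Case 3: $m\in\{9,12,16\}$.}
Now every block has $h,r\geq3$. Also $\gamma\leq1/18$, so \eqref{e:crude} implies that $e>1/6$. We apply \lref{l:block}$(iii)$, noting that each $i_\theta$ divides $h$. If $h=3$ then it gives $e\leq1/9$. If $h=4$ and some $i_\theta=4$ then it gives $e\leq1/6$. Hence every block has $h=4$, and $S_a$ has index $2$ for every $a\in F\setminus K$. In particular, $m\geq12$ and $f\leq5/8$.

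Let $a\in F\setminus K$. The map $L_a$ permutes $M\setminus S_a$, and by \lref{l:three} it sends $F\setminus S_a$ into $M\setminus F$. So $|F\setminus S_a|\leq n/4$. The number of pairs of type $111$ is $\sum_{a\in F}|F\cap S_a|$, so their proportion is at least
\[
\frac fm+\Big(f-\frac1m\Big)\Big(f-\frac14\Big)=f^2-\frac f4+\frac1{4m}.
\]
The pure types together have proportion $1-3f(1-f)$, so $\lambda\leq2f^2-11f/4+1-1/(4m)$. Using $e=2f-1$ and $\gamma\leq1/(2m)$, we see that the right hand side of \eqref{e:fine} is at most
\[
4f^2-\frac{15f}4+1+\frac1m\Big(\frac34-f\Big).
\]
This is a convex function of $f$. It is at most $7/48$ at $f=1/2$ and at most $11/48$ at $f=5/8$. This contradicts \eqref{e:fine}.
\end{proof}

\begin{lem}\label{l:commutative}
Every Moufang loop $M$ with $\P(M)>5/8$ has a commutative subloop of index at most $2$.
\end{lem}

\begin{proof}
We use induction on the order of $M$, and we may assume that $M$ is not commutative. By \lref{l:twoblocks} we can choose $x$ so that $F=B_1\cup B_2$, where $B_1$ and $B_2$ are distinct subloops of index $2$. Then $f=3/4$, and $B_0=B_1\cap B_2$ has index $4$. All pairs in $B_1^2\cup B_2^2$ have type $111$. So \eqref{e:key} gives both
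\[
\nu(M)\geq\frac9{32}+\frac{\nu(B_1)}4
\qquad\text{and}\qquad
\nu(M)\geq\frac9{32}+\frac{\nu(B_1)+\nu(B_2)}4-\frac{\nu(B_0)}{16}.
\]
The first inequality shows that $\nu(B_1)<3/8$. By induction, $B_1$ has a commutative subloop of index at most $2$. It contains at least half of $B_0$, so $\nu(B_0)\leq3/4$. If neither $B_1$ nor $B_2$ were commutative, then \tref{t:gap} and the second inequality would give $\nu(M)\geq9/32+9/64-3/64=3/8$, which is false.
\end{proof}

\subsubsection{Finding the quadratic form}

We use the standard classification of quadratic forms over $\FF_2$. A form whose polar bilinear form is non-degenerate has even dimension $2k$. Either it is equivalent to $Q_k$ and vanishes on a proportion $(1+2^{-k})/2$ of the vectors, or it vanishes on a proportion $(1-2^{-k})/2$ of them.

\begin{proof}[Proof of \tref{t:structure}]
First suppose that $A$, $x$, $\pi$ and $t$ are as in the statement. Since $t\in\ker\pi$, the hypotheses of \lref{l:index2}$(ii)$ hold. So $p$ is the probability that $Q_k$ takes the same value at two independent uniform vectors, which is $(1+4^{-k})/2$. Hence $\P(M)=(1+3p)/4=p_k$.

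Conversely, suppose that $5/8<\P(M)<1$. By \lref{l:commutative} there is a commutative subloop $A$ of index $2$, and \lref{l:index2}$(i)$ gives $1/2<p<1$. So we can choose $x\notin A$ such that $F_0=F\cap A$ contains more than half of $A$. By the pigeonhole principle, every element of $A$ is a product of two elements of $F_0$. By \tref{t:bruck}$(iv)$, the set $\Omega=\{y\in A:y^2=1\}$ is an elementary abelian $2$-group in the nucleus of $A$, and the squares in $A$ form a normal subloop whose quotient $V$ is an elementary abelian $2$-group. Define $q:A\to A$ by $T(z)=zq(z)$.

We begin by checking the hypotheses of \lref{l:index2}$(ii)$. Let $z=ab$ with $a,b\in F_0$. By \tref{t:bruck}$(ii)$, both $z^2=ab^2a$ and $a^2b=aba$ lie in $F$. The first of these facts shows that $T(z)^2=z^2$, so $q(z)\in\Omega$. The second shows that $a^2,b,x^3$ associate, by \lref{l:three}. Then $a,b,x^6$ associate, by \lref{l:transfer}. So \lref{l:three}, applied to the centraliser of $x^2$, gives $T^2(z)=z$. Thus \lref{l:index2}$(ii)$ applies. Moreover, $T(z^2y)=T(z)T(y)T(z)=z^2T(y)$ for all $y\in A$, so $q$ may be viewed as a function on $V$.

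Next we show that for every $w\in A$ there is a homomorphism $\psi_w:A\to\Omega$ such that
\begin{equation}\label{e:psi}
q(wz)q(z)=q(w)\,\psi_w(T(z))\quad\text{for all }z\in A.
\end{equation}
This equation defines $\psi_w$ as a function. If $a\in F_0$ then \eqref{e:Taz} says that $\theta_a(y)=y\,\psi_a(y)$ for all $y\in A$. Since $\theta_a$ is an automorphism, $\psi_a$ is a homomorphism. Note that
\begin{equation}\label{e:sym}
\psi_a(b)=q(ab)=\psi_b(a)\quad\text{and}\quad\psi_a(a)=1\qquad\text{for all }a,b\in F_0.
\end{equation}
Now let $w=ab$ with $a,b\in F_0$, and write $y=T(z)$. Since $q$ is a function on the group $V$, we have $q(wz)=q(a(bz))$. So \eqref{e:Taz} gives
\[
q(wz)q(z)=\psi_a(T(bz))\,\psi_b(y)=\psi_a\big(b\,\theta_b(y)\big)\,\psi_b(y)=q(w)\,\psi_a(\theta_b(y))\,\psi_b(y).
\]
Hence $\psi_{ab}$ is a homomorphism. It agrees with $\psi_a$ on $\ker\psi_b$ and, because $ab=ba$, it agrees with $\psi_b$ on $\ker\psi_a$.

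Let $s(w)$ be the proportion of $z\in A$ for which $q(wz)=q(z)$. By \eqref{e:psi}, $s(w)=1/|\im\psi_w|$ if $q(w)\in\im\psi_w$, and $s(w)=0$ otherwise. The set $W=\{w\in A:s(w)=1\}$ is the preimage of a subgroup of $V$. Both $q$ and $s$ are constant on cosets of $W$, and $s\leq1/2$ outside $W$. The average of $s$ is $p>1/2$. It follows that
\begin{equation}\label{e:onecoset}
s\leq1/4\text{ on at most one coset of }W.
\end{equation}

We claim that $|\im\psi_a|\leq2$ for all $a\in F_0$. Suppose not, so that $s(a)\leq1/4$ for some $a\in F_0$. Since $F_0$ lies in no proper subloop of $A$, there is $b\in F_0$ such that $t=\psi_a(b)\neq1$. By \eqref{e:sym}, $q(ab)=t$ differs from $q(a^2)=q(a)=1$. So neither $b$ nor $ab$ lies in $aW$. By \eqref{e:onecoset}, both $s(b)$ and $s(ab)$ are at least $1/2$. Since $\psi_b(a)=q(ab)=t$, this forces $\im\psi_b=\im\psi_{ab}=\{1,t\}$. Hence $\psi_a$ maps $\ker\psi_b$ into $\{1,t\}$. But $A=\ker\psi_b\cup a\ker\psi_b$ and $\psi_a(a)=1$, so $\im\psi_a=\{1,t\}$. This contradiction proves the claim.

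Now suppose that $a,b\in F_0$ are such that $\im\psi_a$ and $\im\psi_b$ are different groups of order $2$. Then $q(ab)=1$ by \eqref{e:sym}, so $ab\in F_0$. If $\ker\psi_a\neq\ker\psi_b$ then $\im\psi_{ab}$ contains both groups, contrary to the claim. If $\ker\psi_a=\ker\psi_b$ then choose $d\in F_0$ outside this kernel. By \eqref{e:sym}, $\im\psi_d$ contains both groups, again contrary to the claim. So all the non-trivial homomorphisms $\psi_a$ with $a\in F_0$ have the same image.

Every value of $q$ has the form $q(ab)=\psi_a(b)$ with $a,b\in F_0$, and $q$ is not constant because $p<1$. Therefore $q(z)=t^{Q(zW)}$ for some element $t$ of order $2$ and some non-zero function $Q:A/W\to\FF_2$. If $q(z)=t$ then $T(zt)=T^2(z)=z$, so $q(zt)=t$. Multiplication by $t$ therefore preserves both level sets of $q$, which means that $t\in W$. Thus $T(z)\in zW$ for all $z\in A$. Replacing $z$ by $T(z)$ in \eqref{e:psi} now gives
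\[
q(wz)q(w)q(z)=\psi_w(z).
\]
Hence $Q$ is a quadratic form on the vector space $A/W$.

The form $Q$ vanishes on more than half of $A/W$, because $|F_0|>|A|/2$. If $wW$ lies in the radical of its polar form then $q(wz)=q(w)q(z)$ for all $z$. In that case $q(w)=t$ would make $Q$ vanish on exactly half of $A/W$, so $q(w)=1$ and $w\in W$. Thus the polar form is non-degenerate, and $Q$ is equivalent to $Q_k$ for some $k\geq1$. We take $\pi$ to be the quotient map $A\to A/W$, written in suitable coordinates.
\end{proof}

\subsection{Proofs of \cyref{c:spectrum} and \tref{t:varieties}}

All the examples that we need have the following form. Let $V$ be a vector space over $\FF_2$, and let $\kappa:V^2\to\FF_2$ satisfy $\kappa(u,0)=\kappa(0,u)=0$ for all $u\in V$. Define a loop $V_\kappa$ on $V\times\FF_2$ by
\[
(u,i)(v,j)=\big(u+v,\ i+j+\kappa(u,v)\big).
\]
Every square in $V_\kappa$ lies in $\{0\}\times\FF_2$, so it commutes and associates with all elements. The loops in the next proof are, up to reversing the multiplication, instances of a construction of Dr\'apal and Vojt\v{e}chovsk\'y~\cite{DV}.

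\begin{proof}[Proof of \cyref{c:spectrum}]
If $M$ has order $n$ and $\P(M)=p$, then \tref{t:structure} gives $p=p_k$ and $n=2\cdot4^k\,|\ker\pi|$ for some $k\geq1$. Multiplication by $t$ pairs off the elements of $\ker\pi$, so $4^{k+1}$ divides $n$.

Conversely, let $k\geq1$. Write $Q=Q_k$ and $\langle u,v\rangle=Q(u+v)+Q(u)+Q(v)$. Let $V=\FF_2\times\FF_2^{2k}$ and define
\[
\kappa\big((\alpha,u),(\beta,v)\big)=\alpha Q(v)+\beta\langle u,v\rangle.
\]
The loop $V_\kappa$ is Moufang provided that
\[
\kappa(X,Y)+\kappa(Z,X)+\kappa(X+Y,Z+X)=\kappa(Y,Z)+\kappa(X,Y+Z)+\kappa(X+Y+Z,X)
\]
for all $X=(\alpha,u)$, $Y=(\beta,v)$ and $Z=(\gamma,w)$ in $V$. This holds because both sides expand to
\[
\alpha Q(u+v+w)+\beta\big(Q(u+w)+\langle u,v\rangle\big)+\gamma\big(Q(u)+\langle u,v\rangle+\langle u,w\rangle+\langle v,w\rangle\big).
\]
The conditions of \tref{t:structure} hold in $V_\kappa$ with $A=\{0\}\times\FF_2^{2k}\times\FF_2$, $x=(1,0,0)$, $t=(0,0,1)$ and $\pi(0,u,i)=u$. So $\P(V_\kappa)=p_k$, and $V_\kappa$ has order $4^{k+1}$. Direct products of $V_\kappa$ with cyclic groups give all multiples of this order.
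\end{proof}

\begin{proof}[Proof of \tref{t:varieties}]
By~\cite{PV}, the eleven varieties are the left and right Bol loops, the left and right alternative loops, the flexible loops, the left, middle and right nuclear square loops, and the LC, RC and C loops. The last three are defined, respectively, by
\[
(xx)(yz)=(x(xy))z,\qquad x((yz)z)=(xy)(zz),\qquad x(y(yz))=((xy)y)z.
\]
The direct powers of a non-commutative loop $L$ give the values $\P(L)^j$, and these come within $1-\P(L)$ of every point of $[0,1]$. So it suffices to find, in each variety, non-commutative loops with $\P$ arbitrarily close to $1$. Let $V=\FF_2^d$ with $d\geq2$, and fix a non-zero $w\in V$.

Choose a non-zero linear functional $\phi$ with $\phi(w)=0$. Define $\kappa(w,v)=\phi(v)$, and $\kappa(u,v)=0$ for $u\neq w$. The left Bol law $x(y(xz))=(x(yx))z$ for $V_\kappa$ says that
\[
\kappa(X,Z)+\kappa(Y,X+Z)+\kappa(X,X+Y+Z)=\kappa(Y,X)+\kappa(X,X+Y)+\kappa(Y,Z)
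\]
for all $X,Y,Z\in V$. It holds because $\kappa$ is linear in its second argument. Here $\P(V_\kappa)=1-2^{-d}$. Reversing the multiplication gives right Bol loops with the same value.

For the other nine varieties we give a simple alternative to the loops of Chapman and Levin~\cite{CL}. We define $\kappa$ on each two-dimensional subspace $\Pi$ of $V$ to be a bilinear form. If $w\notin\Pi$ we take the zero form. If $\Pi=\{0,a,b,w\}$ we take the form $(u_1a+u_2b,\,v_1a+v_2b)\mapsto u_1v_2$. In both cases $\kappa(u,u)=1$ exactly when $u=w$, so these definitions agree where the subspaces meet. Since $\kappa$ is bilinear on each $\Pi$, any two elements of $V_\kappa$ generate a group. Squares associate with all elements, so $V_\kappa$ lies in all nine varieties. The elements $(u,i)$ and $(v,j)$ fail to commute exactly when $u$ and $v$ span a two-dimensional subspace containing $w$. Hence $\P(V_\kappa)=1-6(2^{d-1}-1)/4^d$, which is less than $1$ and tends to $1$ as $d\to\infty$.
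\end{proof}

\end{document}
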